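# Oriented trees in digraphs of chromatic number $O(k\sqrt{\log k})$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burr conjectured in 1980 that every digraph of chromatic number $2k-2$ contains every oriented tree on $k$ vertices. The best known bound was $O(k\log k)$. We prove that chromatic number $O(k\sqrt{\log k})$ suffices, and that $O(k\log\log\Delta)$ suffices in digraphs of maximum degree $\Delta$. For the fractional chromatic number we prove a linear bound: $4k-4$ forces every oriented tree on $k$ vertices, and Burr's value $2k-2$ forces every arborescence.

## 1. Introduction

Which oriented trees must appear however the edges of a host graph are oriented? For complete hosts much is known. Thomason [17] proved that large tournaments contain every orientation of a Hamilton path, and Chakraborti, Kim, Lee and Seo [6] proved a transversal version of his theorem. Sumner conjectured that every tournament on $2k-2$ vertices contains every oriented tree on $k$ vertices, and Kühn, Mycroft and Osthus [13] proved this for large $k$.

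Burr's conjecture says that only the chromatic number of the host should matter. Let $f(k)$ be the least integer such that every digraph $D$ with $\chi(D)\ge f(k)$ contains every oriented tree on $k$ vertices.

**Conjecture (Burr [5]).** $f(k)=2k-2$ for all $k\ge2$.

A regular tournament on $2k-3$ vertices has no out-star on $k$ vertices, so $f(k)\ge 2k-2$. The previous upper bounds are as follows.

| Authors | Bound on $f(k)$ |
|---|---|
| Burr [5] | $(k-1)^2$ |
| Addario-Berry, Havet, Linhares Sales, Reed and Thomassé [1] | $\binom k2+1$ |
| Bessy, Gonçalves and Reinald [3] | $O(k^{3/2})$ |
| Fan, Lu and Chen [8] (September 2026) | $\lfloor31\log_2(k!)\rfloor=O(k\log k)$ |

Naia [14] proved that chromatic number $k\log_2 n$ suffices in $n$-vertex hosts. Linear bounds are known in special cases, including directed paths, antidirected trees and acyclic hosts; see [1, 8].

### Results

Throughout, $k\ge 2$.

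**Theorem 1.** There is an absolute constant $C$ such that every digraph $D$ with $\chi(D)\ge Ck\sqrt{\log k}$ contains every oriented tree on $k$ vertices.

**Theorem 2.** There is an absolute constant $C$ such that, for every integer $\Delta\ge4$, every digraph $D$ with maximum degree at most $\Delta$ and $\chi(D)\ge Ck\log\log\Delta$ contains every oriented tree on $k$ vertices.

In particular, the factor $\log n$ in Naia's theorem can be replaced by $O(\log\log n)$.

We do not prove that $f(k)$ is linear. We do obtain a linear bound for the fractional chromatic number $\chi_f$, which to our knowledge is the first.

**Theorem 3.** If $\chi_f(D)\ge4k-4$, then $D$ contains every oriented tree on $k$ vertices. If $\chi_f(D)\ge2k-2$, then $D$ contains every out-arborescence and every in-arborescence on $k$ vertices.

The regular tournament shows that $2k-2$ cannot be replaced by $2k-3$. For tournaments, the second statement is a theorem of Havet and Thomassé [12].

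### Method

A vertex set is *absorbing* if every vertex outside it has an out-neighbour in it. Fan, Lu and Chen reserve one absorbing set for each edge of the tree, at a cost of $O(\log k)$ colours each. They observe that random tournaments make this cost necessary for an absorbing set. To go below $k\log k$ we use three further ideas.

1. We replace absorbing sets by weight functions, and we let the embedding wait when it is blocked. The total waiting time is bounded by the weight on the vertices already used.
2. We delete independent sets by a random-like process and define the weights only after the process ends. A vertex carries weight mainly near the end of its life, which keeps its total weight bounded.
3. We control the process by a form of the local lemma that can be applied repeatedly, with later probabilities depending arbitrarily on earlier outcomes.

The layering and fixed-point arguments in Section 4.1 come from [8]. Lemma 4.4 rests on Shearer's criterion [15, 16] and on the rounding idea of Harvey, Srivastava and Vondrák [11]. The grouping in Section 5.1 is modelled on the logarithmic method of Bentley and Saxe [2]. We prove everything we use except the minimax theorem, Brouwer's theorem and the symmetric local lemma [7].

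### Conventions

Digraphs are finite and loopless. Independence, $\chi$ and $\chi_f$ refer to the underlying graph. By deleting one arc from each digon, we assume that there are no digons. We write $\chi(X)$ for $\chi(D[X])$.

For functions on vertices, $g(X)=\sum_{u\in X}g(u)$ and $\langle g,h\rangle=\sum_u g(u)h(u)$. The symbol $\log$ denotes the base-2 logarithm.

We always list the vertices of a tree as $x_1,\dots,x_k$ so that each $x_i$ with $i>1$ has exactly one earlier neighbour, its *parent*. The *sign* of $x_i$ is $+$ if it is an out-neighbour of its parent, and $-$ otherwise.

## 2. The fractional theorem

This section is independent of the rest and shows the waiting argument in its simplest form. The first lemma is a fractional domination statement of a familiar kind; compare [9, 10].

**Lemma 2.1.** Every nonempty digraph has a random independent set $I$ such that $p(v)=\mathbb P(v\in I)$ satisfies
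$$p(v)+2p(N^+(v))\ge1\qquad\text{for every vertex }v.$$

*Proof.* By the minimax theorem, it suffices to find, for each probability vector $w$ on the vertices, an independent set $I$ with
$$\sum_{u\in I}\bigl(w(u)+2w(N^-(u))\bigr)\ge1 .$$
Start with $I=\emptyset$ and $X=\operatorname{supp}w$. For any $X$,
$$\sum_{u\in X}w(u)\bigl(w(N^-(u)\cap X)-w(N^+(u)\cap X)\bigr)=0 .$$
So while $X\ne\emptyset$, some $u\in X$ has $w(N^-(u)\cap X)\ge w(N^+(u)\cap X)$. Add $u$ to $I$, and delete $u$ and its neighbours from $X$. This deletes weight at most $w(u)+2w(N^-(u))$, and the total weight deleted is $1$. ∎

**Proof of Theorem 3.** Let $T$ be an oriented tree on $k$ vertices that is not contained in $D$. If $T$ is an out-arborescence, let $x_1$ be its root, so that all signs are $+$, and put $j=1$. Otherwise put $j=2$. We show that $\chi_f(D)<2j(k-1)$. The statement for in-arborescences follows by reversing all arcs. We may assume that $D$ is nonempty.

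*Consuming the vertices.* Give every vertex one unit of capacity, and call it *alive* while its capacity is positive. At the start of a phase, apply Lemma 2.1 to the digraph induced by the alive vertices and to its reverse. This gives functions $p^+$ and $p^-$, which we extend by zero.

Consume the capacity of $v$ at rate $\rho(v)=p^+(v)$ if $j=1$, and at rate $\rho(v)=p^+(v)+p^-(v)$ if $j=2$. The phase ends when some vertex is exhausted. After finitely many phases, at a time $\tau$, all vertices are exhausted.

Weight the distributions on independent sets by the lengths of their phases. This gives a fractional colouring of total weight $j\tau$, so $\chi_f(D)\le j\tau$.

*Embedding backwards in time.* Map $x_1$ to a vertex exhausted at time $\tau$. Suppose that $x_1,\dots,x_i$ have been embedded, and let $t_i$ be the earliest exhaustion time of their images. Let $v$ be the image of the parent of $x_{i+1}$, and let $\varepsilon$ be the sign of $x_{i+1}$. Map $x_{i+1}$ to an unused vertex of $N^\varepsilon(v)$ with the latest exhaustion time. If there is no unused vertex in $N^\varepsilon(v)$, put $t_{i+1}=0$ and stop.

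Since $T\not\subseteq D$, the procedure stops with a used set $F$ of size at most $k-1$.

During the interval $(t_{i+1},t_i)$, the vertex $v\in F$ is alive and every alive vertex of $N^\varepsilon(v)$ lies in $F$. During this interval, therefore,
$$\rho(F)\ \ge\ \rho(v)+p^\varepsilon(N^\varepsilon(v))\ \ge\ \rho(v)+\frac{1-p^\varepsilon(v)}2\ \ge\ \frac{1+\rho(v)}2 .$$
These intervals cover $(0,\tau)$ up to finitely many points. For the nonempty interval ending at $\tau$, the corresponding vertex $v$ is exhausted at time $\tau$, so $\rho(v)>0$ in the last phase. Integrating gives $k-1\ge|F|>\tau/2$, as required. ∎

Bucić, Letzter and Sudakov [4] proved that every $h$-edge-coloured tournament on $c_hk^h$ vertices contains a monochromatic copy of every oriented tree on $k$ vertices. They noted that this would follow from Burr's conjecture. Theorem 3 already implies it, with $c_h=4^h$.

**Corollary 2.2.** In every $h$-edge-coloured tournament on $(4k-4)^h$ vertices, some colour class contains every oriented tree on $k$ vertices.

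*Proof.* For graphs on a common vertex set, $\chi_f(G_1\cup G_2)\le\chi_f(G_1)\chi_f(G_2)$: intersect independent sets and multiply their weights. Hence some colour class has $\chi_f\ge4k-4$. ∎

## 3. Reduction to a deletion game

Let $V=V(D)$, and let $V=V_0\supseteq V_1\supseteq\dots\supseteq V_N$ be a chain of sets. An *out-support of load $A$* for the chain is a sequence of functions $m_1,\dots,m_N\colon V\to[0,\infty)$ such that:

* $m_t$ vanishes outside $V_{t-1}$;
* $m_t(N^+(v))\ge1$ for every $t$ and every $v\in V_t$;
* $\sum_t m_t(u)\le A$ for every $u\in V$.

An *in-support* is defined in the same way with $N^-$.

**Lemma 3.1.** Suppose that the chain has an out-support $(m_t^+)$ and an in-support $(m_t^-)$, both of load $A$. If $N\ge(2A+1)k$ and $V_N\neq\emptyset$, then $D$ contains every oriented tree on $k$ vertices.

*Proof.* Embed $x_1$ in $V_N$. We perform steps $t=N,N-1,\dots,1$. Before step $t$, all used vertices lie in $V_t$.

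At step $t$, let $\varepsilon$ be the sign of the first unembedded tree vertex, and let $v$ be the image of its parent. If $N^\varepsilon(v)\cap V_{t-1}$ contains an unused vertex, embed the tree vertex there. Otherwise do nothing, and call the step *idle*.

Suppose that the embedding is never completed, and let $F$ be the final used set, so $|F|<k$. At an idle step $t$ we have $N^\varepsilon(v)\cap V_{t-1}\subseteq F$, and hence $m_t^+(F)+m_t^-(F)\ge1$. There are therefore at most $2A|F|$ idle steps. There are fewer than $k$ other steps. Thus $N<(2A+1)k$, a contradiction. ∎

To treat the two directions separately, we use the following **deletion game** with $N$ rounds and budget $c$. Start with $V_0=V$. In round $t$, Player chooses a set $K_t\subseteq V_{t-1}$ with $\chi(K_t)\le c$. Opponent then chooses any set $V_t\subseteq V_{t-1}\setminus K_t$. Player wins if the final chain has an out-support of load $131$. The functions $m_t$ need not be specified until the game is over.

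**Theorem 3.2.** There is an absolute constant $C_1$ such that the following hold for every digraph $D$ and every $N\ge4$.

1. Player has a winning strategy with budget $C_1\sqrt{\log N}$.
2. If $d\ge N$ is an integer and all out-degrees in $D$ are less than $d$, then Player has a winning strategy with budget $C_1\log\log d$.

**Proof of Theorems 1 and 2, assuming Theorem 3.2.** Suppose that $D$ omits some oriented tree on $k$ vertices, and put $N=263k$. Suppose also that Player can win with budget $c$ both on $D$ and on its reverse.

Run the two strategies together. If they choose $K_t^+$ and $K_t^-$ in round $t$, put
$$V_t=V_{t-1}\setminus(K_t^+\cup K_t^-).$$
This is a legal move for Opponent in both games. The chain therefore has an out-support and an in-support of load $131$. By Lemma 3.1, $V_N=\emptyset$. So the sets $K_t^\pm$ cover $V$, and
$$\chi(D)\le2cN=526\,ck .$$

Part 1 of Theorem 3.2 now gives Theorem 1. For Theorem 2, take $C\ge263$. Its hypothesis gives $\Delta+1\ge\chi(D)\ge N$, so part 2 applies to $D$ and to its reverse with $d=\Delta+1$. ∎

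It remains to prove Theorem 3.2.

## 4. Tools

### 4.1 Layers and absorbing sets

Up to constants and small changes of formulation, the three lemmas of this subsection are due to Fan, Lu and Chen [8].

**Lemma 4.1.** Let $d\ge2$ be an integer, and let $H$ be a digraph with all out-degrees less than $d$. There is a map $\ell\colon V(H)\to\mathbb Z$, whose fibres we call *layers*, such that:

1. $\ell(u)\ge\ell(v)-1$ for every arc $v\to u$;
2. every vertex has fewer than $d^2$ in-neighbours in its own layer.

*Proof.* Let $W_n(u)$ be the number of directed walks of length $n$ ending at $u$, and put $w(u)=\sum_{n\ge0}d^{-n}W_n(u)$. The series converges because $W_n(u)\le|V(H)|(d-1)^n$. We have $w\ge1$ and
$$w(N^-(u))=d\,(w(u)-1)<d\,w(u).$$
Put $\ell(u)=\lfloor\log_d w(u)\rfloor$. The displayed inequality gives the first property. It also gives the second, since every $v$ in the layer of $u$ has $w(v)>w(u)/d$. ∎

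A *sweep* of a set $Y\subseteq V(H)$ processes the layers in decreasing order of $\ell$. When a layer is reached, a vertex of $Y$ in that layer is *exposed* if none of its out-neighbours has been chosen earlier in the sweep. We then choose some subset of the exposed vertices.

No arc joins chosen vertices whose layers differ by at least two. An arc from the higher layer to the lower is excluded by Lemma 4.1, and an arc from the lower layer to the higher is excluded by exposure. Using one palette for even layers and one for odd layers gives the following fact.

> **(S)** If the set chosen in each layer has chromatic number at most $c$, then the set chosen in the whole sweep has chromatic number at most $2c$.

**Lemma 4.2.** For every digraph $H$ and all $\beta,\lambda>0$, there is $p\colon V(H)\to[0,\beta]$ such that, for every $v$,
$$p(v)>0\ \Rightarrow\ p(N^+(v))\le\lambda,\qquad\quad p(v)<\beta\ \Rightarrow\ p(N^+(v))\ge\lambda .$$

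*Proof.* Consider the continuous self-map of $[0,\beta]^{V(H)}$ that replaces each $p(v)$ by the point of $[0,\beta]$ nearest to $p(v)+\lambda-p(N^+(v))$. By Brouwer's theorem it has a fixed point, and a fixed point has both properties. ∎

**Lemma 4.3.** Let $d\ge 2$ be an integer. Every digraph $H$ with all out-degrees less than $d$ has an absorbing set of chromatic number at most $12\ln(8d^3)+2$.

*Proof.* Put $\lambda=\ln(8d^3)$ and sweep $V(H)$. By (S), it suffices to find, for the exposed set $X$ of each layer, an absorbing set of $H[X]$ with chromatic number at most $6\lambda+1$.

Apply Lemma 4.2 to $H[X]$ with $\beta=1$, and choose each $u\in X$ independently with probability $p(u)$. Let $n_v$ be the number of chosen out-neighbours of $v$ in $X$. Call $v\in X$ *bad* if $p(v)<1$ and $n_v=0$, or if $p(v)>0$ and $n_v>3\lambda$.

The first alternative has probability at most $e^{-\lambda}$. When $p(v)>0$, the second has probability at most $e^{-3\lambda}\,\mathbb E e^{n_v}\le e^{(e-4)\lambda}\le e^{-\lambda}$. So each vertex is bad with probability at most $1/(4d^3)$. Each of these events shares variables with fewer than $d^3$ others. By the local lemma, with positive probability no vertex is bad.

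In such an outcome the chosen set is absorbing in $H[X]$. It induces out-degrees at most $3\lambda$, so it is $\lfloor6\lambda\rfloor$-degenerate. ∎

### 4.2 A local lemma that can be iterated

In the next lemma, the notion of a safe vector depends only on the sets $S_e$. Part 2 can therefore be applied any number of times, with the distributions and the functions $Z_e$ chosen afresh each time.

**Lemma 4.4.** Let $(S_e)_{e\in E}$ be a finite family of finite sets, each meeting at most $B-1$ of the others, where $B\ge1$ is an integer. There is a set of vectors in $[0,1)^E$, called *safe*, with the following properties.

1. The constant vector $1/(4B)$ is safe.
2. Let $x$ be safe, and let $(\xi_u)$ be finitely many independent random variables, each taking finitely many values. For each $e$, let $Z_e\ge0$ depend only on the $\xi_u$ with $u\in S_e$, and suppose that $\mathbb EZ_e\le1$. Then $(x_eZ_e)_{e\in E}$ is safe with positive probability.

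*Proof.* Let $\Gamma$ be the intersection graph of the family, and let $\Gamma[e]$ be the closed neighbourhood of $e$. For $A\subseteq E$ define
$$Q_A(x)=\sum_{\substack{J\subseteq A\\ J\text{ independent in }\Gamma}}(-1)^{|J|}\prod_{e\in J}x_e .$$
Call $x\ge0$ *safe* if $Q_A(x)>0$ for all $A\subseteq E$. Taking $A=\{e\}$ shows that a safe vector has $x_e<1$. For $e\in A$ we have
$$Q_A(x)=Q_{A-e}(x)-x_e\,Q_{A\setminus\Gamma[e]}(x).\tag{1}$$

*Part 1.* Let $x$ be the constant vector $1/(4B)$. We show by induction on $|A|$ that $Q_A\ge(1-\frac1{2B})Q_{A-e}>0$ for all $e\in A$. The set $A\setminus\Gamma[e]$ is obtained from $A-e$ by removing at most $B-1$ elements. By induction,
$$Q_{A\setminus\Gamma[e]}\le\Bigl(1-\frac1{2B}\Bigr)^{-(B-1)}Q_{A-e}\le2Q_{A-e}.$$
Substituting into (1) completes the induction.

*Monotonicity.* We claim that if $x$ is safe and $0\le y\le x$, then $y$ is safe and
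$$\frac{Q_{A'}(y)}{Q_A(y)}\le\frac{Q_{A'}(x)}{Q_A(x)}\qquad\text{for all }A'\subseteq A\subseteq E.\tag{2}$$
We prove $Q_A(y)>0$ and (2) together by induction on $|A|$. For $e\in A$, identity (1) and the induction hypothesis give
$$\frac{Q_A(y)}{Q_{A-e}(y)}=1-y_e\frac{Q_{A\setminus\Gamma[e]}(y)}{Q_{A-e}(y)}\ \ge\ 1-x_e\frac{Q_{A\setminus\Gamma[e]}(x)}{Q_{A-e}(x)}=\frac{Q_A(x)}{Q_{A-e}(x)}>0 .$$
This proves positivity, and it proves (2) for $A'=A-e$. The general case of (2) follows by multiplying such inequalities.

*Safety is a linear condition on a clique.* Let $x$ be safe, let $L$ be a clique of $\Gamma$, and put $W=E\setminus L$. For $e\in L$ put $c_e=Q_{W\setminus\Gamma[e]}(x)/Q_W(x)$. We claim that a vector $y\ge0$ agreeing with $x$ on $W$ is safe if and only if
$$\sum_{e\in L}c_ey_e<1.\tag{3}$$
Let $A\subseteq E$ and $A_0=A\cap W$. An independent set contains at most one element of $L$, so
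$$Q_A(y)=Q_{A_0}(x)\Bigl(1-\sum_{e\in A\cap L}y_e\,\frac{Q_{A_0\setminus\Gamma[e]}(x)}{Q_{A_0}(x)}\Bigr).$$
Taking $A=E$ shows that (3) is necessary. For sufficiency, apply (2) to the sets $W\setminus\Gamma[e]\subseteq W$, comparing $x$ with the vector obtained from $x$ by setting all coordinates outside $A_0$ to zero. This shows that the ratio in the last display is at most $c_e$. Hence (3) implies $Q_A(y)>0$.

*Part 2.* Reveal the variables one at a time, and consider the vector with coordinates
$$x_e\,\mathbb E[Z_e\mid\text{the values revealed so far}].$$
Initially it is safe by monotonicity. Revealing $\xi_u$ changes only the coordinates in the clique $\{e:u\in S_e\}$, and it preserves each coordinate in expectation. Since (3) is linear, some value of $\xi_u$ of positive probability keeps the vector safe. When all variables have been revealed, the vector is $(x_eZ_e)_{e\in E}$. ∎

### 4.3 One random deletion

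**Lemma 4.5.** Let $H$ be a digraph and let $s\ge2$. Let $p\colon V(H)\to[0,1/s]$ satisfy $p(N^+(u))\le\frac12$ whenever $p(u)>0$. Mark each vertex $u$ independently with probability $p(u)$, and let $I$ be the set of marked vertices with no marked out-neighbour. Then $I$ is independent. Moreover, for every $\alpha\colon V(H)\to[0,1/s]$ with $\alpha(V(H))\le1$,
$$\mathbb E\exp\Bigl(\frac s8\langle\alpha,p\rangle-\frac s2\,\alpha(I)\Bigr)\le1 .$$

*Proof.* Independence of $I$ is immediate. Put $Y=\alpha(I)$. By the union bound, $\mathbb P(u\in I)\ge p(u)/2$, so $\mathbb EY\ge\langle\alpha,p\rangle/2$.

Conditional on $u\in I$, every other vertex is marked with probability at most $1/s$. Thus $\mathbb E[Y\mid u\in I]\le\alpha(u)+1/s\le2/s$, and
$$\mathbb EY^2=\sum_{u:\,p(u)>0}\alpha(u)\,\mathbb P(u\in I)\,\mathbb E[Y\mid u\in I]\le\frac2s\,\mathbb EY .$$
Using $e^{-z}\le1-z+z^2/2$ for $z\ge0$, we obtain
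$$\mathbb Ee^{-sY/2}\le1-\frac s2\mathbb EY+\frac{s^2}8\mathbb EY^2\le1-\frac s4\mathbb EY\le\exp\Bigl(-\frac s8\langle\alpha,p\rangle\Bigr).\qquad∎$$

## 5. Proof of Theorem 3.2

We prove both parts together. In part 1 put $d=N$, so that $d\ge N$ in either case.

### 5.1 Active vertices and groups

A vertex is *active* in round $t$ if it lies in $V_{t-1}$ and has fewer than $d$ out-neighbours in $V_{t-1}$. An active vertex stays active until it is deleted. Let $\sigma(v)$ be the first round in which $v$ is active, if there is one.

Lemma 4.4 needs its sets $S_e$ to be fixed in advance, but new vertices may become active in every round. We therefore divide the active vertices into groups, in such a way that each vertex changes group only rarely.

In each round $t\ge\sigma(v)$ we give $v$ a positive integer *label*. We keep doing so after $v$ has been deleted. For suitable integers $r$ and $q$, the labels will have the following properties.

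* **(L1)** If $v$ has label $b$ in round $t$, then $b\le t$ and $v$ has label $b$ in all the rounds $b,\dots,t$.
* **(L2)** Two vertices with the same label in some round have the same label as each other in every later round.
* **(L3)** At most $r$ labels occur in any one round.
* **(L4)** Each vertex receives at most $q$ different labels during the game.

In part 2, all vertices are active in round 1. We give them label $1$ throughout and take $r=q=1$.

In part 1, put
$$a=2^{\lceil\sqrt{\log N}\rceil},\qquad r=\lceil\sqrt{\log N}\rceil+1,\qquad q=ar,$$
so that $a^r>N$. Let $\nu(n)$ be the largest $j$ such that $a^j$ divides $n$. The label of $v$ in round $t$ is *the last integer in $[\sigma(v),t]$ at which $\nu$ attains its maximum on that interval*.

Property (L1) is immediate. If $v$ has label $b$ in round $t$, then its label in a later round $t'$ is the last maximiser of $\nu$ on $[b,t']$. This gives (L2). A label $b$ in round $t$ is the largest multiple of $a^{\nu(b)}$ not exceeding $t$, and $0\le\nu(b)<r$. This gives (L3). Finally, the labels of $v$ with $\nu=j$ are multiples of $a^j$ lying in an interval that contains no multiple of $a^{j+1}$. There are fewer than $a$ of them, which gives (L4).

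If label $b$ occurs, let the *group* $G_b$ be the set of vertices of $V_{b-1}$ that have label $b$ in round $b$. All out-degrees in $D[G_b]$ are less than $d$. At the start of round $b$, fix layers of $D[G_b]$ by Lemma 4.1. Let $H_b$ be the digraph on $G_b$ consisting of the arcs inside layers. By (L1), any active vertex with label $b$, in any round, belongs to $G_b$.

Finally, put
$$s=\lceil2q\ln(4d^7)\rceil,\qquad M=8s^2 .$$

### 5.2 Player's move

In round $t$, Player takes two steps.

**Step 1.** For each current label $b$ separately, sweep the active vertices with label $b$, using the layers of $G_b$.

Let $X$ be the exposed set of the layer being processed. Apply Lemma 4.2 to $D[X]$ with $\beta=1/s$ and $\lambda=1/2$, and denote the resulting values by $p_t(u)$ for $u\in X$. Mark some vertices of $X$, by the rule given in Section 5.3. Choose the marked vertices that have no marked out-neighbour in $X$.

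Let $I_t$ be the set of all vertices chosen in these sweeps. The set chosen in each layer is independent, so $\chi(I_t)\le2r$ by (S) and (L3). Put $p_t(u)=0$ for every vertex $u$ not exposed in round $t$.

**Step 2.** Let $P_t=\{u:p_t(u)=1/s\}$. Let $L_t$ be the set of vertices of $P_t$ with fewer than $M$ out-neighbours in $P_t$. By Lemma 4.3, choose an absorbing set $J_t$ of $D[L_t]$ with $\chi(J_t)\le12\ln(8M^3)+2$.

Player plays $K_t=I_t\cup J_t$. Then
$$\chi(K_t)\le2r+12\ln(8M^3)+2=O(r+\log q+\log\log d).\tag{4}$$
This is $O(\sqrt{\log N})$ in part 1 and $O(\log\log d)$ in part 2, as required.

### 5.3 Choosing the marks

Player keeps track of *tests*. Each test has an index $e=(v,t)$, with $0\le t\le N$, and a function $\alpha_e\colon V\to[0,1/s]$ of total weight at most $1$. Tests are created in two ways.

* At the start of round $\sigma(v)$, the test $(v,0)$ is created, with $\alpha_{(v,0)}=\frac1s\mathbf 1_{\{v\}}$.
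* Suppose that in round $t$ the vertex $v$ lies in the exposed set $X$ and $p_t(v)<1/s$. Put $U=N^+(v)\cap X$. By Lemma 4.2, $p_t(U)\ge\frac12$. Just before the marks in $X$ are chosen, the test $(v,t)$ is created, with
$$\alpha_{(v,t)}=\frac{p_t\,\mathbf 1_U}{2\,p_t(U)} .$$

A test of the second kind satisfies
$$\alpha_{(v,t)}\le p_t,\qquad\alpha_{(v,t)}(V)=\tfrac12,\qquad\operatorname{supp}\alpha_{(v,t)}\subseteq N^+(v).\tag{5}$$
The function of a test never changes. By (L2), from the creation of a test $(v,t)$ onwards, every vertex in its support has the same label as $v$.

**Setting up a group.** At the start of round $b$, once the new tests $(v,0)$ have been created, Player sets up one instance of Lemma 4.4 for $G_b$. Its index set $E_b$ consists of all pairs $(v,t)$ such that $0\le t\le N$ and $v$ has label $b$ in round $b$. Here $v$ may already have been deleted, and the test $(v,t)$ may not exist yet, or ever.

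For $e=(v,t)\in E_b$, define $U_e\subseteq G_b$ as follows.

* If $t<b$, let $U_e=G_b\cap\operatorname{supp}\alpha_e$ if the test $e$ exists, and $U_e=\emptyset$ otherwise.
* If $t\ge b$, let $U_e=N^+_{H_b}(v)$ if $v\in G_b$, and $U_e=\emptyset$ otherwise.

Let $S_e$ consist of $U_e$ and all out-neighbours of its vertices in $H_b$. These sets are known at the start of round $b$. As long as label $b$ is in use, every existing test $e\in E_b$ satisfies $G_b\cap\operatorname{supp}\alpha_e\subseteq U_e$, by (L1) and (L2).

We now bound the intersections among the sets $S_e$. We have $|U_e|\le d$, and so $|S_e|\le d^2$.

Fix $u\in G_b$ and $t\ge1$. If $u\in U_{(v,t)}$, then $v$ is an in-neighbour of $u$ within one specific layer. For $t<b$ this is the layer that contained $u$ in round $t$, and for $t\ge b$ it is the layer of $u$ in $G_b$. There are fewer than $d^2$ such $v$. Counting also the index $(u,0)$, we see that $u$ lies in at most $1+N(d^2-1)\le d^3$ of the sets $U_e$.

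Since $u$ has fewer than $d^2$ in-neighbours in $H_b$, it lies in at most $d^5$ of the sets $S_e$. So a nonempty $S_e$ meets at most $d^7$ of these sets, itself included, and Lemma 4.4 applies with $B=d^7$.

Player maintains a safe vector $x^b\in[0,1)^{E_b}$, initially equal to $1/(4d^7)$ in every coordinate.

**The marking rule.** Suppose that a layer of $G_b$ is being processed in round $t$, with exposed set $X$. Consider marking each $u\in X$ independently with probability $p_t(u)$, and let $I$ be the set of marked vertices with no marked out-neighbour in $X$. For each existing test $e\in E_b$, put
$$Z_e=\exp\Bigl(\frac s8\sum_{u\in X}\alpha_e(u)p_t(u)-\frac s2\,\alpha_e(I)\Bigr).\tag{6}$$
For all other $e\in E_b$, put $Z_e=1$.

Lemma 4.5, applied to $D[X]$, gives $\mathbb EZ_e\le1$. Also, $Z_e$ depends only on the marks in $S_e$, because every arc of $D[X]$ belongs to $H_b$. By Lemma 4.4, there is an outcome for which $(x^b_eZ_e)_{e\in E_b}$ is safe. Player uses the marks of such an outcome and replaces $x^b$ by this vector.

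This completes the description of the strategy.

### 5.4 The strategy wins

Fix a complete play in which Player follows the strategy. Put $p_0=0$, and for $0\le t\le N$ define
$$R_t(u)=\sum_{t'=t}^Np_{t'}(u).$$

**Claim.** Every test $e=(v,t)$ created during the game satisfies $\langle\alpha_e,R_t\rangle\le8$.

*Proof.* For each label $b$ that $v$ receives, the coordinate $x_e^b$ starts at $1/(4d^7)$ and stays below $1$. So the factors (6) applied to this coordinate have product less than $4d^7$. By (L4), the product $\Pi$ of all the factors for $e$, over all groups, satisfies
$$\ln\Pi\le q\ln(4d^7)\le s/2 .$$

We now compute $\ln\Pi$ from (6). Let $u\in\operatorname{supp}\alpha_e$, and suppose that $u$ is exposed in a round $t'\ge t$. When the marks in its layer are chosen, the test $e$ exists and $u$ has the same label as $v$. So the term $\alpha_e(u)p_{t'}(u)$ occurs in exactly one factor for $e$. The positive terms in the exponents therefore sum to $\frac s8\langle\alpha_e,R_t\rangle$.

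A chosen vertex is deleted at the end of its round, so the sets $I$ in different factors are disjoint. The quantities $\alpha_e(I)$ therefore sum to at most $1$. Hence
$$\frac s8\langle\alpha_e,R_t\rangle-\frac s2\le\ln\Pi\le\frac s2 ,$$
which proves the claim. ∎

For the test $(u,0)$, the claim gives $R_0(u)\le8s$. Each round with $u\in P_t$ contributes $1/s$ to $R_0(u)$, and a vertex that is never active lies in no $P_t$. So
$$\text{every vertex lies in at most }8s^2=M\text{ of the sets }P_t.\tag{7}$$

Now define
$$m_t(u)=\frac{\mathbf 1[u\in V_{t-1}]}N+\mathbf 1[u\in K_t]+\frac{\mathbf 1[u\in P_t]}M+4\,p_t(u)\,\mathbf 1[R_t(u)\le32].$$
Each term vanishes outside $V_{t-1}$. We check the other two conditions for an out-support of load $131$.

*The load is at most $131$.* Fix $u$ and sum over $t$. The first term contributes at most $1$. So does the second, because the sets $K_t$ are disjoint, and so does the third, by (7). If $t_0$ is the first round with $R_{t_0}(u)\le32$, then the fourth term contributes $4R_{t_0}(u)\le128$. If there is no such round, it contributes nothing.

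*Every $v\in V_t$ has $m_t(N^+(v))\ge1$.* There are four cases, according to the status of $v$ in round $t$.

1. **$v$ is not active.** Then $v$ has at least $d\ge N$ out-neighbours in $V_{t-1}$, and the first term suffices.

2. **$v$ is active but not exposed.** Then $v$ has an out-neighbour in $I_t\subseteq K_t$, and the second term suffices.

3. **$v$ is exposed and $p_t(v)=1/s$.** If $v$ has at least $M$ out-neighbours in $P_t$, the third term suffices. Otherwise $v\in L_t$. Since $v\in V_t$, we have $v\notin J_t$. So $v$ has an out-neighbour in $J_t\subseteq K_t$, and the second term suffices.

4. **$v$ is exposed and $p_t(v)<1/s$.** Then the test $(v,t)$ was created; write $\alpha=\alpha_{(v,t)}$. By the claim, the vertices $u$ with $R_t(u)>32$ have total $\alpha$-weight at most $8/32=\frac14$. By (5),
$$m_t(N^+(v))\ \ge\ 4\,\alpha\bigl(\{u:R_t(u)\le32\}\bigr)\ \ge\ 4\Bigl(\frac12-\frac14\Bigr)=1 .$$

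Thus Player wins. This proves Theorem 3.2, and with it Theorems 1 and 2. ∎

## 6. Concluding remark

The embedding in Lemma 3.1 loses only a constant factor. The factor $\sqrt{\log k}$ comes entirely from (4). There, about $\log N/\log a$ groups need separate palettes, while regrouping raises the cost of Step 2 to order $\log a$. A winning strategy for the deletion game with constant budget would give $f(k)=O(k)$. We do not know whether one exists.

## References

1. L. Addario-Berry, F. Havet, C. Linhares Sales, B. Reed and S. Thomassé, Oriented trees in digraphs, *Discrete Math.* 313 (2013), 967–974.
2. J. L. Bentley and J. B. Saxe, Decomposable searching problems I: Static-to-dynamic transformation, *J. Algorithms* 1 (1980), 301–358.
3. S. Bessy, D. Gonçalves and A. Reinald, Oriented trees in $O(k\sqrt k)$-chromatic digraphs, a subquadratic bound for Burr's conjecture, arXiv:2402.19351.
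4. M. Bucić, S. Letzter and B. Sudakov, Directed Ramsey number for trees, arXiv:1708.04504.
5. S. A. Burr, Subtrees of directed graphs and hypergraphs, *Congr. Numer.* 28 (1980), 227–239.
6. D. Chakraborti, J. Kim, H. Lee and J. Seo, Transversal cycles and paths in tournaments, arXiv:2407.14300.
7. P. Erdős and L. Lovász, Problems and results on 3-chromatic hypergraphs and some related questions, in *Infinite and Finite Sets*, North-Holland, 1975, 609–627.
8. L. Fan, J. Lu and Y. Chen, A near-linear upper bound for Burr's conjecture, arXiv:2609.18175.
9. D. C. Fisher and J. Ryan, Tournament games and positive tournaments, *J. Graph Theory* 19 (1995), 217–236.
10. A. Harutyunyan, T.-N. Le, A. Newman and S. Thomassé, Domination and fractional domination in digraphs, *Electron. J. Combin.* 25 (2018).
11. N. J. A. Harvey, P. Srivastava and J. Vondrák, Computing the independence polynomial: from the tree threshold down to the roots, arXiv:1608.02282.
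12. F. Havet and S. Thomassé, Median orders of tournaments: a tool for the second neighborhood problem and Sumner's conjecture, *J. Graph Theory* 35 (2000), 244–256.
13. D. Kühn, R. Mycroft and D. Osthus, A proof of Sumner's universal tournament conjecture for large tournaments, *Proc. Lond. Math. Soc.* 102 (2011), 731–766.
14. T. Naia, Trees contained in every orientation of a graph, *Electron. J. Combin.* 29 (2022), P2.26.
15. A. D. Scott and A. D. Sokal, The repulsive lattice gas, the independent-set polynomial, and the Lovász local lemma, *J. Stat. Phys.* 118 (2005), 1151–1261.
16. J. B. Shearer, On a problem of Spencer, *Combinatorica* 5 (1985), 241–245.
17. A. Thomason, Paths and cycles in tournaments, *Trans. Amer. Math. Soc.* 296 (1986), 167–180.
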